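\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{T}{Theorem}[section]
\newtheorem{Proposition}[T]{Proposition}
\newtheorem{Lemma}[T]{Lemma}
\newtheorem{Corol}[T]{Corollary}
\newtheorem{Example}[T]{Example}

\newcommand{\proof}{\par\medbreak\noindent{\bf Proof}.\enspace}
\newcommand{\qed}{\hfill$\square$\par\bigbreak}
\newcommand{\E}{\mathop{\mathbb{E}}\nolimits}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\AC}{\mathrm{AC}^0}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\varphi}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\title{Pseudorandom generators for branching programs\\ that cannot count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\small
2020 Mathematics Subject Classification: 68Q87, 68Q70, 68Q06, 20M35
\end{center}

\begin{abstract}
We construct explicit pseudorandom generators of seed length
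$\wt{O}(\log(n/\eps))$ for all the functions of $\AC$ that have a read-once
branching program of constant width, in any order of the variables, and for all
read-once programs over a finite aperiodic monoid. The main tool is the twist
number $K$ of a program, the length of the longest permutation computation that it
contains. For every constant width, the factor $\log n$ by which the known
generators exceed the optimal seed length is replaced by $\log(K+2)$, up to
doubly logarithmic factors.
\end{abstract}

\section{Introduction}

It is a long-standing problem to fool read-once branching programs of constant
width with a seed of nearly logarithmic length. The general bounds are
$O(\log^2 n)$ when the order of the variables is known \cite{Nis} and
$\wt{O}(\log^2 n)$ when it is not \cite{FK}; see \cite{CDG} for a recent account.
Nearly logarithmic seeds are available, for a known order and constant error, for
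width three \cite{MRT} and for permutation and regular programs
\cite{KNP,BRRY,CDG}. For an unknown order and polynomially small error, they are
available for read-once $\AC$ formulas \cite{DHH} and, more generally, for monotone
programs \cite{DMRTV}. This paper extends the last two results to {\em every}
constant-width read-once program whose function belongs to $\AC$. The circuit may
read each variable many times and need not be related to the program. To our
knowledge nothing below $\log^2 n$ was known for this class, the generators for
$\AC$ needing at least that much from depth two onwards \cite{Lyu}. The result is
a case of Theorem \ref{main}, which applies to all programs and whose seed length
grows with the logarithm of their twist number. Programs of polynomial twist
number, and with them the general problem, remain out of reach.

The generator is that of Forbes and Kelley \cite{FK}, an instance of the iterated
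restrictions of \cite{AW}, stopped early. The plan of lowering the width one unit
at a time until only logarithmically many variables matter is due to Doron, Meka,
Reingold, Tal and Vadhan \cite{DMRTV}, and the gradual shrinking of blocks goes
back to \cite{GMRTV,MRT}. What we add is a way of carrying out this plan with no
order on the states. We follow the images of the transition maps, graded by size,
and the bijections between them, as is done in the holonomy decomposition of
automata \cite{Zei,Eil}. Only a few blocks can choose between two such bijections,
and we show that this number is controlled by the influence of the function
computed. Circuits, aperiodic monoids and formulas with parity gates are treated
in Section \ref{apps}.

\section{Programs and restrictions}

Transition maps act on the right of their arguments. Logarithms are to base 2, and
we always assume that $n \geq 4$, $w \geq 2$ and $0 < \eps < 1$. We write $(s,t]$
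for the set $\{s+1,\ldots,t\}$, and we identify a variable with its index.

A {\em (read-once branching) program} $P$ of length $n$ and width $w$ consists of
\begin{itemize}
\item[(P1)] nonempty sets of states $V_0,\ldots,V_n$, each with at most $w$
elements, where $V_0 = \{v_0\}$;
\item[(P2)] maps $P_i^0,P_i^1:V_{i-1} \to V_i$ for $i = 1,\ldots,n$;
\item[(P3)] a set $A \subseteq V_n$ of accepting states.
\end{itemize}
Given $s \leq t$ and a binary word $x$ defined at least on $(s,t]$, let
$$P_{s,t}(x) = P_{s+1}^{x_{s+1}} \cdots P_t^{x_t}: V_s \to V_t.$$
The program {\em computes} the function $f:\{0,1\}^n \to \{0,1\}$ such that
$f(x) = 1$ if and only if $v_0P_{0,n}(x) \in A$. A program {\em in any order} is
allowed to apply a fixed permutation to its input before reading it.

A random vector $X \in \{0,1\}^n$ is said to {\em $\eps$-fool} $f$ if
$|\E f(X) - \E f(U)| \leq \eps$, where $U$ is uniform. A {\em generator} of seed
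length $s$ is a map $\{0,1\}^s \to \{0,1\}^n$, and it $\eps$-fools $f$ if its value
on a uniform seed does. It is {\em explicit} if it can be evaluated, uniformly in
its parameters, in time polynomial in $n$ and $s$.

A {\em restriction} is a word $\rho \in \{0,1,*\}^n$. The variables at which
$\rho$ takes the value $*$ are {\em free}. An {\em extension} of $\rho$ is obtained
by giving values to some of the free variables, and a {\em completion} by giving
values to all of them. We denote by $\E[f \mid \rho]$ the average of $f$ over the
completions of $\rho$, and by $f_\rho$ the function on $\{0,1\}^n$ that overwrites
the variables fixed by $\rho$ and then applies $f$. If $f$ has a program of width
$w$, then so has $f_\rho$.

For $S \subseteq (0,n]$, let $\chi_S(x) = \prod_{i \in S}(-1)^{x_i}$ and
$\wh{f}(S) = \E f(U)\chi_S(U)$. We shall need the following bound of Chattopadhyay,
Hatami, Reingold and Tal.

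\begin{T}
\label{chrt}
{\rm \cite{CHRT}}
There is a constant $c_0 \geq 1$ such that, if $f$ is computed by a program of
length $n$ and width $w$, then
$$\sum_{|S| = j} |\wh{f}(S)| \leq (c_0\log n)^{wj} \qquad \mbox{for every } j \geq 1.$$
\end{T}

A random vector $D \in \{0,1\}^n$ is {\em $\delta$-biased} if
$|\E\chi_S(D)| \leq \delta$ for every nonempty $S$.

\begin{T}
\label{bias}
{\rm \cite{NN,AGHP}}
There is an explicit generator of seed length $O(\log(n/\delta))$ whose output is
$\delta$-biased.
\end{T}

Our generator will be assembled coordinatewise from independent $\delta$-biased
vectors, and nothing else will be assumed about them. This hypothesis is
unaffected by a permutation of the coordinates. Hence it is enough to consider
programs that read $x_1,\ldots,x_n$ in this order, and we do so in all the proofs.

\section{Small-bias restrictions}
\label{rounds}

Let $k \geq 1$ be an integer, to be chosen in the proof of Theorem \ref{main}. Write
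$$\Lambda = (c_0\log n)^{w+1}, \qquad \delta = 2^{-17k}\Lambda^{-2k}, \qquad
\eta = 3wn\,2^{-k/2}.$$
A {\em round} transforms a restriction as follows. Two $\delta$-biased vectors $D$
and $T$ are drawn, independently of each other and of all previous choices. A free
variable $i$ remains free if $T_i = 1$, and receives the value $D_i$ if $T_i = 0$.

Given a set $Z$ of variables, the indicator of the event that $T$ takes prescribed
values on $Z$ has the form $2^{-|Z|}\sum_{S \subseteq Z} \pm\chi_S(T)$. Its
expectation is therefore at most $2^{-|Z|} + \delta$. Thus
\begin{equation}
\label{survive}
\Pr[\,T \mbox{ takes prescribed values on } Z\,] \leq 2^{1-|Z|}
\qquad \mbox{whenever } |Z| \leq 17k.
\end{equation}

The next lemma is due to Forbes and Kelley \cite{FK}. We reproduce their argument
in order to have the constants in the form that we need.

\begin{Lemma}
\label{fk}
Let $g$ be computed by a program of width $w+1$, and let $\rho'$ be obtained from
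the restriction $\rho$ by $c$ rounds. Then
$$\bigl|\, \E_{\rho'}\E[g \mid \rho'] - \E[g \mid \rho] \,\bigr| \leq c\eta.$$
\end{Lemma}

\proof
By induction on $c$, and replacing $g$ by $g_\rho$, we may assume that $c = 1$ and
that all the variables are free in $\rho$. Let $X_i = D_i$ if $T_i = 0$ and
$X_i = U_i$ otherwise, where $U$ is uniform and independent of $(D,T)$. We must
show that $|\E g(X) - \wh{g}(\emptyset)| \leq \eta$.

For a state $v$ in layer $i$ of the program, let $g_{i,v}(x_1,\ldots,x_i)$
indicate that $v$ is reached, and let $g^{i,v}(x_{i+1},\ldots,x_n)$ indicate
acceptance from $v$. Write
$$H_{i,v} = \sum_{|S| = k,\ \max S = i} \wh{g_{i,v}}(S)\chi_S.$$
We have $g = \sum_v g_{i,v}g^{i,v}$ for every $i$. Sorting the sets with at least
$k$ elements according to their $k$th smallest element, we get
$$g = \sum_{|S| < k}\wh{g}(S)\chi_S + \sum_{i,v} H_{i,v}\,g^{i,v}.$$
Averaging over $U$ gives
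$$\E_U\chi_S(X) = \left\{
\begin{array}{ll}
\chi_S(D) & \mbox{ if $T$ vanishes on } S\\
0 & \mbox{ otherwise.}
\end{array}
\right.$$
Hence $|\E\chi_S(X)| \leq \delta$ for $S \neq \emptyset$. By Theorem \ref{chrt},
the sets with $0 < |S| < k$ contribute at most $\delta\Lambda^k \leq 2^{-17k}$.

For fixed $D$ and $T$, the random variables $H_{i,v}(X)$ and $g^{i,v}(X)$ are
independent, and so $|\E_U H_{i,v}(X)g^{i,v}(X)| \leq |\E_U H_{i,v}(X)|$. Expand the
square of the right hand side and average over $D$ and $T$. The diagonal terms
contribute at most $2^{1-k}$, by (\ref{survive}) and Parseval's identity. The
others contribute at most $\delta\Lambda^{2k}$, by Theorem \ref{chrt}. Thus
$$\E_{D,T}|\E_U H_{i,v}(X)| \leq (2^{1-k} + 2^{-17k})^{1/2} \leq \sqrt{3}\cdot 2^{-k/2}.$$
There are at most $(w+1)n$ pairs $(i,v)$, and
$2^{-17k} + \sqrt{3}(w+1)n2^{-k/2} \leq \eta$.
\qed

We shall use two estimates on the number of variables left free. The first
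concerns a single large set, and the second a family of small sets.

\begin{Lemma}
\label{thin}
Let $Z$ be a set of $N \geq 8k$ free variables. Except with probability at most
$2^{1-k/2}$, fewer than $3N/4$ of them are free after one round.
\end{Lemma}

\proof
Let $Y$ be the number of those that remain free, and let $m = \lceil 3N/4 \rceil$.
By (\ref{survive}), we have $\E\binom{Y}{k} \leq 2^{1-k}\binom{N}{k}$. Since
$(N-i)/(m-i) \leq 7/5$ for $0 \leq i \leq N/8$, Markov's inequality yields
$$\Pr[Y \geq m] \leq 2^{1-k}\binom{N}{k}\Big/\binom{m}{k} \leq 2(7/10)^k \leq 2^{1-k/2}.$$
\qed

\begin{Lemma}
\label{halve}
Let $1 \leq h \leq 16k$ and $N \leq 4^h$. Let $Z_1,\ldots,Z_N$ be disjoint sets of
free variables, each with at most $h$ elements. Perform eight rounds, and call
$Z_j$ {\em long} if more than $h/2$ of its variables remain free. Except with
probability at most $2^{8-k}$, the long sets have fewer than $k$ elements
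altogether.
\end{Lemma}

\proof
Let $t = \lceil k/h \rceil$ and $u = \lfloor h/2 \rfloor + 1$. If fewer than $t$
sets are long, they have at most $(t-1)h < k$ elements. Otherwise, there is a set
$Z$, made of $u$ variables from each of $t$ of the sets $Z_j$, which remains
entirely free. The number of possible sets $Z$ is at most
$(N2^h)^t \leq 2^{3ht}$, and
$$ht/2 \leq |Z| \leq ht \leq k + h \leq 17k.$$
By (\ref{survive}), a given $Z$ remains free through eight rounds with probability
at most $2^{8-8|Z|} \leq 2^{8-4ht}$. The total is at most
$2^{8-ht} \leq 2^{8-k}$.
\qed

\section{The twist number}

Let $P$ be a program. A {\em twisted sequence} of length $K$ in $P$ consists of
integers $0 \leq t_0 < \ldots < t_K \leq n$, nonempty sets $S_j \subseteq V_{t_j}$
$(0 \leq j \leq K)$ and binary words $u^j,v^j$ on $(t_{j-1},t_j]$
$(1 \leq j \leq K)$ such that, for $j = 1,\ldots,K$:
\begin{itemize}
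\item[(T1)] both $P_{t_{j-1},t_j}(u^j)$ and $P_{t_{j-1},t_j}(v^j)$ map $S_{j-1}$
bijectively onto $S_j$;
\item[(T2)] these two bijections are different.
\end{itemize}
The {\em twist number} $\tw(P)$ is the greatest length of a twisted sequence.
Clearly, $0 \leq \tw(P) \leq n$.

\begin{Example}
A program is {\em monotone} if each $V_i$ has a total order and all the maps
$P_i^0,P_i^1$ preserve order. There is at most one order-preserving bijection
between two finite totally ordered sets, hence a monotone program has twist number
$0$. The usual program of width $2$ for the parity of $n$ bits has twist number
$n-1$.
\end{Example}

A finite monoid $M$ is {\em aperiodic} if each $m \in M$ satisfies
$m^{N+1} = m^N$ for some $N$. Equivalently, all the groups contained in $M$ are
trivial. If $M$ is a monoid of transformations of a set $Q$, we say that $P$ is a
program {\em over} $(Q,M)$ when all the $V_i$ are subsets of $Q$ and all the maps
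$P_i^0,P_i^1$ are restrictions of elements of $M$.

\begin{Proposition}
\label{aper}
Let $P$ be a program over $(Q,M)$, where $|Q| = w$ and $M$ is aperiodic. Then
$\tw(P) < 2^w$.
\end{Proposition}

\proof
It suffices to show that the sets $S_0,\ldots,S_K$ of a twisted sequence are
distinct subsets of $Q$. Suppose that $S_i = S_j$ with $i < j$. By (T1) and (T2),
the words $u^{i+1}u^{i+2}\cdots u^j$ and $v^{i+1}u^{i+2}\cdots u^j$ induce two
different permutations of $S_i$, and both are restrictions of elements of $M$.
However, if $m$ permutes $S_i$ and $m^{N+1} = m^N$, then $m$ is the identity on
$S_i$. This is a contradiction.
\qed

We show next that the twist number can also be bounded in terms of the function
alone. The {\em total influence} of $g:\{0,1\}^m \to \{0,1\}$ is
$$I(g) = \sum_{j=1}^m \Pr[\,g(U) \neq g(U \oplus e_j)\,],$$
where $e_j$ is the $j$th unit vector. A {\em projection} of $f$ is a function of
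new variables $y_1,\ldots,y_m$ obtained by replacing each variable of $f$ by a
constant, by some $y_j$ or by some $1-y_j$. We denote by $I^*(f)$ the greatest
total influence of a projection of $f$.

A program is {\em reduced} if
\begin{itemize}
\item[(R1)] every state is reached by some input;
\item[(R2)] for any two distinct states of the same layer, some suffix is accepted
from exactly one of them.
\end{itemize}
Any program can be reduced by deleting the states that are never reached and
merging those that accept the same suffixes. This changes neither the function nor
the order of the variables, and does not increase the width.

\begin{Proposition}
\label{infl}
Let $P$ be a reduced program of width $w$ computing $f$. Then
$\tw(P) \leq w^3I^*(f)$.
\end{Proposition}

\proof
Consider a twisted sequence of length $K \geq 1$. For $y \in \{0,1\}^K$, let $z(y)$
be the word on $(t_0,t_K]$ whose $j$th factor is $u^j$ if $y_j = 0$ and $v^j$ if
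$y_j = 1$. It induces a bijection $\pi_y:S_0 \to S_K$. Changing $y_j$ changes
exactly one factor in a product of bijections, hence
\begin{equation}
\label{flip}
\pi_y \neq \pi_{y \oplus e_j} \qquad \mbox{for all $y$ and $j$.}
\end{equation}

For each $s \in S_0$, choose by (R1) a prefix $\alpha_s$ leading to $s$. For each
two-element subset $p$ of $S_K$, choose by (R2) a suffix $\beta_p$ that
distinguishes its elements. The functions
$$g_{s,p}(y) = f(\alpha_s\, z(y)\, \beta_p)$$
are projections of $f$, and there are at most $w^3$ of them. Given $y$ and $j$, by
(\ref{flip}) there is some $s$ with $s\pi_y \neq s\pi_{y \oplus e_j}$. Taking for
$p$ the set of these two states, we get $g_{s,p}(y) \neq g_{s,p}(y \oplus e_j)$.
Therefore $K \leq \sum_{s,p} I(g_{s,p}) \leq w^3I^*(f)$.
\qed

\section{Chains and windows}
\label{chains}

In this section, $P$ is a program of length $n$ and width $w$ with
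$\tw(P) \leq K$, and $f$ is the function that it computes.

Let $\rho$ be a restriction and $1 \leq r \leq w$. An {\em $r$-chain} for $\rho$
consists of integers $0 = t_0 < \ldots < t_m = n$, sets $S_j \subseteq V_{t_j}$
$(0 \leq j \leq m)$ and sets $Z_j \subseteq (t_{j-1},t_j]$ of free variables
$(1 \leq j \leq m)$ such that:
\begin{itemize}
\item[(C1)] $S_0 = V_0$, $S_m = V_n$, and $|S_j| \leq r$ for $j < m$;
\item[(C2)] for every completion $x$ of $\rho$, the map $P_{t_{j-1},t_j}(x)$
restricts to a map $\p_j(x):S_{j-1} \to S_j$;
\item[(C3)] $|Z_j| \leq 16k$, and $\p_j(x) = \p_j(x')$ whenever the completions
$x$ and $x'$ agree on $Z_j$.
\end{itemize}
We refer to $j$, or to the interval $(t_{j-1},t_j]$, as a {\em block}.

\begin{Lemma}
\label{ends}
\begin{itemize}
\item[(i)] The restriction $*^n$ has a $w$-chain.
\item[(ii)] If $\rho$ has a $1$-chain, then $f_\rho$ depends on at most $16k$
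variables.
\end{itemize}
\end{Lemma}

\proof
(i) Take $t_j = j$, $S_j = V_j$ and $Z_j = \{j\}$.

(ii) By (C2), all the completions of $\rho$ lead from $v_0$ to the only element of
$S_{m-1}$. Hence $f_\rho$ depends only on the variables of $Z_m$.
\qed

Our aim is to pass from an $r$-chain to an $(r-1)$-chain. We fix $r \geq 2$, a
restriction $\rho$ and an $r$-chain for $\rho$. All the definitions that follow
refer to this $\rho$, even after further variables have been given values.

Let $x$ be a completion of $\rho$. A block $j < m$ {\em drops} on $x$ if the image
of $\p_j(x)$ has fewer than $r$ elements. If it does not drop, then (C1) forces
$|S_{j-1}| = |S_j| = r$ and $\p_j(x)$ is a bijection. We distinguish three kinds
of blocks:
\begin{itemize}
\item $j$ is {\em closing} if $j = m$, or if $j$ drops on every completion;
\item $j$ is {\em rigid} if it is not closing, and all the completions on which it
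does not drop induce the same bijection, denoted by $\beta_j$;
\item $j$ is {\em twisted} otherwise.
\end{itemize}
Note that, for every rigid block $j$ and every completion $x$ of $\rho$,
\begin{equation}
\label{rigid}
\p_j(x) \neq \beta_j \quad \Rightarrow \quad j \mbox{ drops on } x.
\end{equation}
Thus a drop, which is a property of a set of $r$ states, can be detected in a
rigid block by following a single state.

A {\em window} is a nonempty set of consecutive blocks. Cutting $\{1,\ldots,m\}$
after each closing block, we obtain a partition into windows that we call
{\em runs}.

\begin{Lemma}
\label{runs}
A run contains exactly one closing block and at most $K$ twisted blocks.
\end{Lemma}

\proof
The first claim is clear. Let $j_1 < \ldots < j_q$ be twisted blocks of the same
run, and let $j_0 = j_1 - 1$. No block from $j_1$ to $j_q$ is closing, so each
such block $j$ has an input that maps $S_{j-1}$ bijectively onto $S_j$. For
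$i = 1,\ldots,q$, use these inputs on the blocks strictly between $j_{i-1}$ and
$j_i$, and follow them by either of two inputs that induce different bijections on
the block $j_i$. This defines a twisted sequence with the times $t_{j_i}$ and the
sets $S_{j_i}$ $(0 \leq i \leq q)$. Hence $q \leq K$.
\qed

A {\em test} for a window $W$ is a function $\tau:\{0,1\}^n \to \{0,1\}$ such that:
\begin{itemize}
\item[(W1)] $\tau$ is computed by a program of width $w+1$;
\item[(W2)] on the completions $x$ of $\rho$, the value $\tau(x)$ is determined by
the maps $\p_j(x)$ with $j \in W$;
\item[(W3)] if $x$ is a completion of $\rho$ and $\tau(x) = 0$, then some block of
$W$ drops on $x$.
\end{itemize}
For instance, the zero function is a test for every run but the last.

Given an extension $\rho'$ of $\rho$, the {\em mass} $\mu_j(\rho')$ of a rigid block
$j$ is the proportion of the completions $x$ of $\rho'$ for which
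$\p_j(x) \neq \beta_j$.

\begin{Lemma}
\label{test}
Let $\rho'$ be an extension of $\rho$, and let $J$ be a set of rigid blocks of a
window $W$ with $\sum_{j \in J}\mu_j(\rho') \geq wk$. Then $W$ has a test $\tau$
such that $\E[\tau \mid \rho'] \leq 2^{-k}$.
\end{Lemma}

\proof
For each $j \in J$, there is some $s_j \in S_{j-1}$ such that
$s_j\p_j(x) \neq s_j\beta_j$ for a proportion at least $\mu_j(\rho')/w$ of the
completions of $\rho'$. Define $\tau(x) = 1$ if and only if
$$s_jP_{t_{j-1},t_j}(x) = s_j\beta_j \qquad \mbox{for every } j \in J.$$
To compute $\tau$, we run $P$ from the state $s_j$ along each block $j \in J$, and
move to an additional absorbing and rejecting state as soon as one of these
equalities fails. This proves (W1). Condition (W2) is clear, and (W3) follows from
(\ref{rigid}). Distinct blocks read disjoint sets of variables, hence
$$\E[\tau \mid \rho'] \leq \prod_{j \in J}\Bigl(1 - \frac{\mu_j(\rho')}{w}\Bigr)
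\leq e^{-k} \leq 2^{-k}.$$
\qed

We now fix the number of rounds. Let $a = 2wk+1$, $h_0 = 16k$ and
$h_{i+1} = \lfloor h_i/2 \rfloor$. Let $\sigma$ be the least index such that
$2^{h_\sigma} < a$, and write
$$B = 16k(K+1) + \sigma k + a^3, \qquad \sigma' = \lceil \log_{4/3} B \rceil,
\qquad R_0 = 8\sigma + \sigma'.$$
These numbers depend only on $k$, $w$ and $K$. Since $\sigma \leq \log(16k)$, we
have
\begin{equation}
\label{R0}
R_0 = O\bigl(\log((K+1)wk)\bigr).
\end{equation}

\begin{Proposition}
\label{step}
Let $2 \leq r \leq w$. Assume that $\rho$ has an $r$-chain, and let $\rho^*$ be
obtained from $\rho$ by $R_0$ rounds. Then $\rho^*$ has an $(r-1)$-chain, except
with probability at most $40wn^2R_0^2\,2^{-k/2}$.
\end{Proposition}

\proof
While the rounds are performed, we maintain a partition of the blocks into
windows, and we mark each block as {\em ordinary} or {\em exceptional}. Ordinary
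blocks are always rigid. Every window that does not contain the block $m$ carries
a test. Initially, the windows are the runs, all the tests are zero, and the
ordinary blocks are the rigid ones.

An ordinary block is {\em idle} if its mass for the current restriction is zero,
and {\em active} otherwise. An idle block $j$ stays idle, and satisfies
$\p_j(x) = \beta_j$ on all the completions of the current restriction. By the
{\em variables of a block} $j$ we mean the elements of $Z_j$ that are currently
free.

The first $8\sigma$ rounds are organized into stages $i = 0,\ldots,\sigma$, of
which the last uses no rounds. We shall have, at the start of stage $i$:
\begin{itemize}
\item[(I1)] every active block has at most $h_i$ variables;
\item[(I2)] in each window, the exceptional blocks have at most $16k(K+1) + ik$
variables altogether.
\end{itemize}
For $i = 0$, these follow from (C3) and Lemma \ref{runs}.

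Stage $i$ begins with a subdivision. Call {\em mass} of a window the sum of the
current masses of its ordinary blocks. A window of mass less than $wk$ is left as
it is. Any other window is scanned from left to right and cut each time the mass
accumulated since the previous cut reaches $wk$, the remainder being joined to the
last piece. Each piece has mass at least $wk$, so Lemma \ref{test} provides it with
a new test, of expectation at most $2^{-k}$ for the current restriction. As a block
has mass at most $1$, all the windows have now mass less than $a$. Conditions (I1)
and (I2) are not affected. By (I1) and (C3), an active block has mass at least
$2^{-h_i}$. Thus
\begin{equation}
\label{few}
\mbox{each window has at most $a2^{h_i}$ active blocks.}
\end{equation}

If $i < \sigma$, we proceed to perform eight rounds. Each block that was active
before these rounds, and still has more than $h_i/2$ variables after them, is
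marked exceptional. This gives (I1) for $i+1$. Since $a \leq 2^{h_i}$, by
(\ref{few}) we may apply Lemma \ref{halve} to the active blocks of each window.
Hence (I2) holds for $i+1$ as well, unless the following event occurs:
\begin{itemize}
\item[(E1)] the conclusion of Lemma \ref{halve} fails for some stage and some
window.
\end{itemize}

After the subdivision of stage $\sigma$, the windows and the marks are frozen. Call
{\em relevant} the variables that belong at that moment to an exceptional block or
to an active block. By (I1) and (\ref{few}), the active blocks of a window have at
most $a2^{h_\sigma}h_\sigma \leq a^3$ variables. In view of (I2), if (E1) does not
occur, then each window has at most $B$ relevant variables.

Collect the windows, from left to right, into {\em groups} of $8k$ consecutive
windows, the last group having between $1$ and $8k$ of them. Perform the remaining
$\sigma'$ rounds, and consider the events:
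\begin{itemize}
\item[(E2)] in one of these rounds, some group has $N \geq 8k$ free relevant
variables, and at least $3N/4$ of them remain free;
\item[(E3)] one of the tests $\tau$ created during the stages satisfies
$\E[\tau \mid \rho^*] = 1$.
\end{itemize}

The above procedure is defined whatever the outcome of the rounds, and at any
moment there are at most $n$ windows. We may therefore bound each failure
conditionally on the previous rounds, and add up. By Lemmas \ref{halve} and
\ref{thin},
$$\Pr[\mbox{(E1)}] \leq \sigma n\,2^{8-k}, \qquad
\Pr[\mbox{(E2)}] \leq \sigma' n\,2^{1-k/2}.$$
A test $\tau$ has expectation at most $2^{-k}$ when it is created. By (W1) and
Lemma \ref{fk}, the conditional mean of $\E[\tau \mid \rho^*]$ is at most
$2^{-k} + R_0\eta$. Markov's inequality gives
$$\Pr[\mbox{(E3)}] \leq (\sigma+1)n(2^{-k} + R_0\eta).$$
Since $\sigma + 1$ and $\sigma'$ are at most $R_0$, and $wn \geq 8$, the sum of
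these three bounds is at most
$$nR_0(259 + 3wnR_0)2^{-k/2} \leq 40wn^2R_0^2\,2^{-k/2}.$$

Assume that none of the three events occurs. Each group had at most $8kB$ relevant
variables, and $(3/4)^{\sigma'}B \leq 1$. Hence
\begin{equation}
\label{group}
\mbox{each group has fewer than $8k$ relevant variables free in $\rho^*$.}
\end{equation}
Let $m'$ be the number of groups. For $q < m'$, the $q$th group has $8k$ windows,
and so by (\ref{group}) it contains a window $W_q$ with no relevant variable free
in $\rho^*$. A block of $W_q$ is either idle or has no variables left. Thus all the
maps $\p_j(x)$ with $j \in W_q$ are constant on the completions of $\rho^*$. By
(W2), so is the test carried by $W_q$. Its value must be $0$, because (E3) does not
occur. By (W3), some block of $W_q$ drops. Therefore the product of the maps
$\p_j(x)$ along $W_q$ is independent of the completion $x$ of $\rho^*$, and its
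image $S'_q$ has at most $r-1$ elements.

Let $t'_q$ be the right endpoint of the last block of $W_q$ for $1 \leq q < m'$,
and put
$$t'_0 = 0, \quad t'_{m'} = n, \quad S'_0 = V_0, \quad S'_{m'} = V_n.$$
Let $Z'_q$ be the set of relevant variables in $(t'_{q-1},t'_q]$ that are free in
$\rho^*$. We claim that these data form an $(r-1)$-chain for $\rho^*$.

Condition (C1) has been established. The set $S'_{q-1}$ is contained in the set
that the old chain attaches to the time $t'_{q-1}$. Hence, on $S'_{q-1}$, the map
$P_{t'_{q-1},t'_q}(x)$ is a product of maps $\p_j(x)$. If $q < m'$, this product
ends with the maps of $W_q$, and so it takes its values in $S'_q$. This proves
(C2), which is trivial for $q = m'$. Each factor $\p_j(x)$ is either constant or
determined by relevant variables, so the product depends only on $Z'_q$. Finally,
the interval $(t'_{q-1},t'_q]$ meets at most two groups, and (\ref{group}) yields
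$|Z'_q| \leq 16k$. Thus (C3) holds too.
\qed

\section{From chains to generators}

Let $R = (w-1)R_0$, and let $\rho_R$ be the random restriction obtained from $*^n$
by $R$ rounds. Its distribution does not depend on the program. We first derive a
switching theorem.

\begin{T}
\label{switch}
Let $f$ be computed by a program of length $n$, width $w$ and twist number at most
$K$, in any order. Then $f_{\rho_R}$ depends on at most $16k$ variables, except
with probability at most $40w^2n^2R_0^2\,2^{-k/2}$.
\end{T}

\proof
Start from Lemma \ref{ends}(i), apply Proposition \ref{step} for
$r = w,w-1,\ldots,2$, and conclude by Lemma \ref{ends}(ii).
\qed

We can now prove our main result. From here on, we write
$$\ell = \log(nw/\eps).$$

\begin{T}
\label{main}
For all $n$, $w$, $\eps$ and $K \geq 0$, there is an explicit generator of seed
length
$$O\bigl(w^2 \cdot \ell \cdot \log\log n \cdot \log((K+1)w\ell)\bigr)$$
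that $\eps$-fools every program of length $n$, width $w$ and twist number at most
$K$, in any order.
\end{T}

\proof
We may assume that $K \leq n$. The generator samples $\rho_R$, and gives to the
variables that are still free the values of one more independent $\delta$-biased
vector $D$. Let $f$ be computed by a program as in the statement. Then the value of
$f$ on the output is $f_{\rho_R}(D)$.

If $f_{\rho_R}$ depends on at most $16k$ variables, then it has at most $2^{16k}$
nonzero Fourier coefficients, each of absolute value at most $1$, and so
$$|\E_D f_{\rho_R}(D) - \E[f \mid \rho_R]| \leq 2^{16k}\delta \leq 2^{-k}.$$
By Lemma \ref{fk}, the mean of $\E[f \mid \rho_R]$ is within $R\eta$ of $\E f(U)$.
In view of Theorem \ref{switch}, the error of the generator is at most
$$2^{-k} + R\eta + 40w^2n^2R_0^2\,2^{-k/2} \leq 44w^2n^2R_0^2\,2^{-k/2}.$$
Take $k = \lceil c\ell \rceil$, where $c \geq 1$ is an absolute constant. By
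(\ref{R0}) we have $R_0 = O(k)$, so the error is $O(w^2n^2\,2^{-k/4})$, with
implied constants independent of $c$. It is therefore at most $\eps$ if $c$ is
large enough.

The generator uses $2R+1$ independent $\delta$-biased vectors. By Theorem
\ref{bias}, each of them is produced explicitly from
$O(\log(n/\delta)) = O(w\ell\log\log n)$ bits. Since
$R = O(w\log((K+1)w\ell))$ by (\ref{R0}), the seed length is as claimed.
\qed

Combining this theorem with Proposition \ref{infl}, we obtain a statement in which
the program is only required to exist.

\begin{Corol}
\label{lowinf}
For all $n$, $w$, $\eps$ and $I \geq 1$, there is an explicit generator of seed
length
$$O\bigl(w^2 \cdot \ell \cdot \log\log n \cdot \log(Iw\ell)\bigr)$$
that $\eps$-fools every function $f$ with $I^*(f) \leq I$ that is computed by a
program of length $n$ and width $w$, in any order.
\end{Corol}

\proof
A reduced program for $f$ has width $w$ and twist number at most $w^3I$.
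\qed

Theorem \ref{switch} yields also an inequality in the direction opposite to that of
Proposition \ref{infl}.

\begin{Corol}
If $f$ is computed by a program of length $n$, width $w$ and twist number $K$, then
$I(f) \leq ((K+1)w\log n)^{O(w)}$.
\end{Corol}

\proof
Choose $k$ as in the proof of Theorem \ref{main} for $\eps = 1/n$, so that the
exceptional probability in Theorem \ref{switch} is at most $1/n$. Use uniform
vectors in all the rounds. Then each variable is left free with probability
$2^{-R}$, independently of the others, and the remaining ones have uniform values.
Hence $2^{-R}I(f) = \E I(f_{\rho_R}) \leq 16k + 1$, and the claim follows from
(\ref{R0}).
\qed

\section{Circuits and aperiodic monoids}
\label{apps}

By a {\em circuit} we mean a circuit of AND and OR gates of unbounded fan-in, whose
inputs are constants, variables and negated variables. Its {\em size} is the number
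of gates. We use the following theorem of Boppana.

\begin{T}
\label{bop}
{\rm \cite{Bop}}
There is a constant $c_1$ such that $I(g) \leq (c_1\log s)^{d-1}$ whenever $g$ is
computed by a circuit of depth $d \geq 2$ and size at most $s \geq 4$.
\end{T}

A projection of $f$ is computed by any circuit for $f$ after a relabelling of its
inputs. Thus the same bound holds for $I^*(f)$, and Corollary \ref{lowinf} gives

\begin{T}
\label{ac0}
For all $n$, $w$, $\eps$, $d \geq 2$ and $s \geq 4$, there is an explicit generator
of seed length
$$O\bigl(w^2 \cdot \ell \cdot \log\log n \cdot (\log(w\ell) + d\log\log s)\bigr)$$
that $\eps$-fools every function computed both by a program of length $n$ and width
$w$, in any order, and by a circuit of depth $d$ and size at most $s$. In
particular, if $w$ and $d$ are constant and $s \leq 2^{(\log n)^{O(1)}}$, then the
seed length is
$$O\bigl(\log(n/\eps)\,(\log\log(n/\eps))^2\bigr).$$
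\end{T}

Programs over a fixed aperiodic monoid compute functions of $\AC$ \cite{BT}, and so
they are covered by Theorem \ref{ac0}. Using Proposition \ref{aper} and Theorem
\ref{main} directly, we get a bound that is polynomial in the number of states and
does not otherwise depend on the monoid.

\begin{T}
For all $n$, $w$ and $\eps$, there is an explicit generator of seed length
$$O\bigl(w^2 \cdot \ell \cdot \log\log n \cdot (w + \log\ell)\bigr)$$
that $\eps$-fools every program of length $n$, in any order, over any aperiodic
monoid of transformations of a set with $w$ elements.
\end{T}

Finally, we consider read-once formulas of constant depth with AND, OR and parity
gates, negations being allowed anywhere. The generator of \cite{DHH} fools those
with $t$ parity gates with seed length $\wt{O}(t + \log(n/\eps))$. We can allow any
number of parity gates, at a cost which is logarithmic in their fan-in.

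\begin{Corol}
\label{xor}
Let $d \geq 1$ be fixed. For all $n$, $\eps$ and $q \geq 2$, there is an explicit
generator of seed length
$$O\bigl(\log(n/\eps) \cdot \log\log n \cdot (\log q + \log\log(n/\eps))\bigr)$$
that $\eps$-fools every read-once formula of depth $d$ on $n$ variables whose
parity gates have fan-in at most $q$. The fan-in of the other gates is arbitrary.
\end{Corol}

\proof
Read the leaves from left to right, keeping the partial value of each gate on the
path from the root to the next leaf. This is a program of width $2^d$. Next,
compute both the value of each gate and its negation, using disjunctive normal
forms for the parity gates. This is a circuit of depth at most $2d$ and size
$O(n2^q)$. The claim follows from Theorem \ref{ac0}.
\qed

When $q$ tends to infinity, the formulas of Corollary \ref{xor} lie in general
outside the scope of \cite{DMRTV}. Indeed, monotone programs of constant width are
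closed under restrictions and have constant-depth circuits of size polynomial in
their length \cite{DMRTV}. By Theorem \ref{bop}, they cannot compute a function
that restricts to the parity of $q$ variables once $q$ is large enough. The seed in
Corollary \ref{xor} is nearly logarithmic for polylogarithmic $q$, and has length
$\wt{O}(\log^{1+\gamma}n)$ for $q \leq 2^{(\log n)^\gamma}$ and $\eps = n^{-O(1)}$.
We do not know how to remove the factor $\log q$, nor the factor $\log(K+1)$ in
Theorem \ref{main}.

\end{document}
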